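\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Extremal indices and resonances]{Extremal indices and resonances for observables maximized on rectifiable sets in hyperbolic systems}
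\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a volume preserving Anosov diffeomorphism, an ergodic toral automorphism or a Sinai dispersing billiard map, and let $\phi$ be an observable maximized on a compact rectifiable set $S$. We prove an explicit compound Poisson law for the exceedances of $\phi\circ T^n$, unless $S$ has both stable and unstable tangencies of positive measure. In codimension one the extremal index is the largest proportion of $S$ that a wandering set can occupy. In the remaining case clusters can form at logarithmic time lags, and the extremal index may fail to exist, even for the cat map and a smooth convex curve. For hyperbolic automorphisms of $\T^2$ we find the law of the maximum for every $C^\infty$ curve, along a set of times of logarithmic density one, and show that no finite smoothness suffices for this. For piecewise analytic curves we give a necessary and sufficient condition for the extremal index to exist.
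\end{abstract}

\maketitle

\section{Introduction}

Let $T:X\to X$ preserve a probability measure $\mu$, let $\phi$ be an observable, and put $M_n=\max_{0\le j<n}\phi\circ T^j$. The distribution of $M_n$ is governed by the \emph{extremal set} $S$ on which $\phi$ is largest. We take
\[
\phi(x)=-\log\dist(x,S),
\]
since another strictly decreasing function of the distance only changes the thresholds. When $S$ is a point, clustering of large values in uniformly hyperbolic models is tied to the periodicity of that point; see for instance \cite{Dichotomy,CNZ}.

Carney, Holland and Nicol \cite{CHN} studied the case of a line segment. Their main result \cite[Theorem 2.1]{CHN} gives an extreme value law for every segment under a hyperbolic automorphism of $\T^2$ with positive eigenvalues, and describes the extremal index in six cases. For dispersing billiards they treat segments transverse to the invariant cones, and they conjecture the answer for arcs of stable and unstable manifolds \cite[Remark 2.6]{CHN}. They also raise the problems of computing the compound Poisson parameters and of allowing tangencies between $S$ and the invariant manifolds.

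Here we allow $S$ to be any compact rectifiable set, in any dimension. One might hope that an extreme value law always holds, with an index determined by the self-intersections $S\cap T^{-j}S$. We show that there is just one obstruction. An orbit which passes within $\epsilon$ of a stable part of $S$ can be forced to pass within $\epsilon$ of an unstable part after a time of order $\log(1/\epsilon)$. This \emph{resonance} is invisible at every fixed time lag, and a single segment cannot produce it. For automorphisms of $\T^2$ we compute its effect.

\subsection{Background on extremal indices}
Write $E_\eps=\{x:\dist(x,E)<\eps\}$. We say that the \emph{extremal index exists} and equals $\theta$ if $\mu(M_n\le u_n)\to e^{-\theta\tau}$ whenever
\begin{equation}\label{eq.tau}
n\mu(S_{\eps_n})\to\tau\in(0,\infty),\qquad \eps_n=e^{-u_n}.
\end{equation}
Under mixing conditions one has an exponential approximation whose parameter depends on $n$; see Leadbetter \cite{Lead} and Abadi and Saussol \cite{AS}. The difficulty is to identify this parameter and to decide whether it converges.

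The closest general results are those of Haydn and Vaienti \cite{HV} and Yang \cite{Yang}. They obtain compound Poisson laws for neighborhoods of null sets, and express the cluster distribution through return probabilities at bounded lags. They assume that these probabilities converge. For invertible maps they also assume that the target is small in every unstable leaf (Assumption (V) in \cite{HV}, Assumption 4 in \cite{Yang}), which is a form of transversality. The segments of \cite{CHN} were taken up again, for escape rates and hitting statistics, in \cite{DHY,Sha}.

Other anomalies of extreme value laws are known. In \cite{AFF} the extremal index differs from the reciprocal of the mean limiting cluster size. In \cite{Sterk} log-periodic laws arise from a singular marginal distribution. In our examples the marginal tail is regular, and it is the clustering that oscillates.

\subsection{Organization of the paper}
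Section \ref{sec.results} contains the results and examples. The proofs are in Section \ref{sec.proofs}, and Section \ref{sec.discussion} records what is left open. Theorem and assumption numbers in \cite{CHN,HV,Yang} refer to the arXiv versions.

\section{Statement of Results}\label{sec.results}

\subsection{Rectifiable extremal sets}
The system $(T,X,\mu)$ will be one of the following.
\begin{itemize}
\item[(A)] A $C^2$ Anosov diffeomorphism of a compact connected Riemannian manifold, preserving a smooth volume $\mu$.
\item[(B)] An ergodic, not necessarily hyperbolic, automorphism of $\T^d$ with Haar measure.
\item[(C)] The collision map of a finite horizon billiard on $\T^2$ with disjoint $C^3$ scatterers of positive curvature, with $d\mu=c\cos\vartheta\,dr\,d\vartheta$ and the Euclidean metric in $(r,\vartheta)$.
\end{itemize}
Let $d=\dim X$, let $h$ be the density of $\mu$, and let $E^s,E^u$ be the exponentially contracted and expanded subspaces. In case (C) a point is \emph{regular} if its full orbit has no tangential collision. In the other cases all points are regular.

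Fix $1\le k<d$. Throughout, $S\subset X$ is \emph{rectifiable}, that is, a Lipschitz image of a compact subset of $\R^k$. We assume that $\mathcal H^k(S)>0$ and that $\mathcal H^k$-almost every point of $S$ is regular. Put $\sigma=h\,\mathcal H^k|_S$.

Up to a null set, $S$ is covered by countably many $C^1$ submanifolds of dimension $k$ \cite[3.2.29]{Fed}, and two such submanifolds are tangent at almost every common point. Removing the orbit of a null set, we obtain a Borel set $S_0\subset S$ of full measure, consisting of regular points $x$ with tangent planes $\cT_x$, such that
\[
x\in S_0,\ T^jx\in S\quad\Longrightarrow\quad T^jx\in S_0,\quad DT^j\cT_x=\cT_{T^jx}\qquad(j\in\Z).
\]
The stable and unstable tangency sets are
\[
S^s=\{x\in S_0:E^s(x)\subset\cT_x\},\qquad S^u=\{x\in S_0:E^u(x)\subset\cT_x\}.
\]
They are disjoint in cases (A) and (C).

If $x,T^jx\in S_0$, let $Q_j(x):\cT_x^\perp\to\cT_{T^jx}^\perp$ be $DT^j$ followed by orthogonal projection. On $\{(x,v):x\in S_0,\ v\in\cT_x^\perp,\ |v|<1\}$ let $\bP$ be the probability measure proportional to $d\sigma(x)\,dv$. Define the \emph{cluster} and the \emph{geometric index} by
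\[
\cC(x,v)=\{j\in\Z:T^jx\in S,\ |Q_j(x)v|<1\},\qquad \theta_*=\bE\Big[\frac1{\#\cC}\Big].
\]
The cluster plays the part of the tail process of Basrak and Segers \cite{BS}. Let $\theta^s$ and $\theta^u$ be the contributions of $\{x\in S^s\}$ and $\{x\in S^u\}$ to this expectation.

A Borel set $W$ is \emph{wandering} if $W\cap T^jW=\emptyset$ for all $j\ne0$. When $k=d-1$, let $J_j(x)$ be the Jacobian of $T^j$ along $\cT_x$ with respect to $\sigma$. Let $S^*$ be the set of $x\in S_0$ such that $0$ is the largest maximizer of $j\mapsto J_j(x)$ on $\{j:T^jx\in S\}$. By the chain rule $S^*$ is wandering.

Finally, with $p=\lceil|\log\eps|^3\rceil$, define
\[
\Psi(V)=\frac1p\,\mu\Big(\bigcup_{j=0}^{p-1}T^{-j}V\Big),\qquad \theta(\eps)=\frac{\Psi(S_\eps)}{\mu(S_\eps)}.
\]

\begin{theorem}\label{thm.main}
Under \eqref{eq.tau} we have $\mu(M_n\le u_n)=e^{-\theta(\eps_n)\tau}+o(1)$, and the extremal index exists if and only if $\theta(\eps)$ converges as $\eps\to0$. Moreover:
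\begin{enumerate}
\item Suppose that $\sigma(S^s)=0$, or that $\sigma(S^u)=0$, or that $T$ is of type \textup{(B)} and $S$ lies in a connected embedded real analytic submanifold of dimension $k$. Then $\cC$ is almost surely finite, and
\[
\#\{0\le j<n:\phi\circ T^j>u_n\}\longrightarrow\sum_{m\ge1}mP_m
\]
in distribution, where the $P_m$ are independent Poisson variables with means $\tau\,\bP(\#\cC=m)/m$. In particular the extremal index exists and equals $\theta_*>0$.
\item If $T$ is of type \textup{(A)} or \textup{(C)}, then for every $S$ the cluster is almost surely finite and
\[
\tfrac12\theta_*\le\theta_*-\min(\theta^s,\theta^u)\le\liminf_{\eps\to0}\theta(\eps)\le\limsup_{\eps\to0}\theta(\eps)\le\theta_*.
\]
\item If $k=d-1$, then in both situations
\[
\theta_*=\frac{\sigma(S^*)}{\sigma(S)}=\max\Big\{\frac{\sigma(W)}{\sigma(S)}:W\subset S\text{ wandering}\Big\}.
\]
\end{enumerate}
\end{theorem}

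\begin{remark}
Part (1) applies to every $S$ if $k<\max(\dim E^s,\dim E^u)$. It also applies to every segment in $\T^2$, and the six cases of \cite[Theorem 2.1]{CHN} become instances of (3). For example, suppose the eigenvalues are $\lambda^{\pm1}$ with $\lambda>1$. Let the segment consist of the points at distances in $[a,b]$ from a point of prime period $q$, along a stable or unstable ray. Then $\theta=\min\{1,(1-\lambda^{-q})b/(b-a)\}$.
\end{remark}

\subsection{Sinai dispersing billiard maps}
The next statement proves a precise form of the conjecture in \cite[Remark 2.6]{CHN}.

\begin{corollary}\label{cor.billiard}
Let $T$ be of type \textup{(C)} and let $L$ be a compact arc of a local unstable manifold. Then $S=L$ satisfies the compound Poisson law of Theorem \ref{thm.main}, and its extremal index is $\theta=\sigma(L^*)/\sigma(L)$, where $\sigma$ is arc length weighted by $\cos\vartheta$. Thus $\theta=1$ if and only if $\sigma(L\cap T^{-j}L)=0$ for all $j\ge1$. If $L$ lies in a sufficiently short local unstable manifold of a regular point $\zeta$ of prime period $q$, then
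\[
\theta=1-\frac{\sigma\big(L\cap(T^{-q}L\cup T^{-2q}L)\big)}{\sigma(L)}.
\]
The same holds for stable manifolds, with $T^{-1}$ in place of $T$.
\end{corollary}

Suppose the unstable multiplier $\Lambda$ of $\zeta$ is positive. If $\zeta\in L$, the formula gives $\theta=1-\sigma(T^{-q}L)/\sigma(L)$, which tends to the conjectured value $1-\Lambda^{-1}$ as $L$ shrinks. If $\zeta\notin L$, then $\theta$ lies between $1-\sigma(T^{-q}L)/\sigma(L)$ and $1$.

\subsection{Hyperbolic toral automorphisms}\label{sec.toral}
We now drop the condition on tangencies. Let $T$ be a hyperbolic automorphism of $\T^2$, with unit eigenvectors $v^\pm$ whose eigenvalues have moduli $\lambda^{\pm1}$, $\lambda>1$. Put $\kappa=|\det(v^-,v^+)|$. Write $|\cdot|$ for length, $\ell=|S|$, and
\[
W^s_z(x)=x+(-z,z)v^-,\qquad W^u_z(x)=x+(-z,z)v^+,\qquad z_j=\lambda^j\eps/\kappa .
\]
A full stable or unstable leaf is \emph{periodic} if it contains a periodic point, which is then unique. Define the \emph{resonance function}
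\begin{equation}\label{eq.R}
R(\eps)=\frac1{2\ell}\sum_{\zeta\text{ periodic}}\ \sum_{j\in\Z}\frac{|S^*\cap W^s_{z_j}(\zeta)|\;|S^*\cap W^u_{z_j}(T^j\zeta)|}{z_j}.
\end{equation}
We shall see that $R$ is a continuous almost periodic function of $\log\eps$.

A stable leaf and an unstable leaf, not both periodic, form a \emph{Liouville pair} if they contain compact segments $I$ and $J$, respectively, with $T^jI\cap J\ne\emptyset$ for infinitely many $j>0$. We say that $S$ \emph{carries} the pair if it meets both leaves in positive length.

Call $S$ \emph{tame} if, up to a set of zero length, $S^s$ lies in countably many stable leaves or $S^u$ lies in countably many unstable leaves. Finite unions of analytic arcs and of convex arcs are tame.

\begin{theorem}\label{thm.toral}
Let $S\subset\T^2$ be a finite union of compact regular $C^\infty$ arcs, or a tame rectifiable set.
\begin{enumerate}
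\item We have
\begin{equation}\label{eq.mean}
\lim_{t\to\infty}\frac1t\int_1^t\big|\theta(e^{-s})-\theta_*+R(e^{-s})\big|\,ds=0 .
\end{equation}
Hence for each $y\in\R$, as $n\to\infty$ outside a set of logarithmic density zero,
\[
\mu\big(M_n\le y+\log(2\ell n)\big)=\exp\Big\{-\Big(\theta_*-R\Big(\frac{e^{-y}}{2\ell n}\Big)\Big)e^{-y}\Big\}+o(1).
\]
\item If the extremal index exists, then $R$ is constant and the index is $\theta_*-R$.
\item Let $S$ be tame. Then $\theta(\eps)=\theta_*-R(\eps)+o(1)$ if and only if $S$ carries no Liouville pair. The extremal index exists if and only if $S$ carries no Liouville pair and $R$ is constant.
\end{enumerate}
\end{theorem}

The smoothness assumption cannot be lowered to any finite order.

\begin{proposition}\label{prop.sharp}
For every hyperbolic automorphism of $\T^2$ and every integer $r\ge1$, there is a union of two regular $C^r$ arcs for which \eqref{eq.mean} fails.
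\end{proposition}

\begin{example}[A cross]
Let $S=[-a,a]v^-\cup[-b,b]v^+$ with $a\ge b>0$. Up to a null set, $S^*$ consists of the points $sv^-$ with $a/\lambda<|s|\le a$ and the points $uv^+$ with $b/\lambda<|u|\le b$. So $\theta_*=1-\lambda^{-1}$. Let $z$ be the unique $z_j$ in $(a/\lambda,a]$. Summing a geometric series in \eqref{eq.R} gives
\[
(a+b)\,zR(\eps)=(z-a/\lambda)(\min(z,b)-b/\lambda)+(a/\lambda)\,b\,(1-\lambda^{-1}).
\]
Therefore
\[
\theta(\eps)=\frac1{a+b}\Big[a(1-\lambda^{-1})+\frac{(z-a/\lambda)\max(b-z,0)}{z}\Big]+o(1).
\]
The extremal index exists exactly when $a\ge\lambda b$. It then equals the lower bound $\theta_*-\min(\theta^s,\theta^u)$ of Theorem \ref{thm.main}(2), and not the value $\theta_*$ given by returns at bounded lags. If $a=b$, the limit points of $\theta(\eps)$ fill the interval $[\theta_*/2,\,1-\lambda^{-1/2}]$. For the cat map this is about $[0.309,0.382]$, whereas $\theta_*\approx0.618$.
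\end{example}

\begin{example}[A smooth convex curve]
Take small numbers $0<a<b<\lambda a$ and a small closed convex $C^\infty$ curve whose only straight parts are $[a,b]v^-$ and $[a,b]v^+$. Both segments lie in $S^*$ up to null sets. On an interval of $\eps$ for which no $z_j$ lies in $[a,b]$, the function $R$ is a positive multiple of $1/\eps$. So this curve has no extremal index.
\end{example}

\begin{example}[No periodicity]
Let $S$ be the closure of $W^s_1(x)\cup W^u_1(y)$, where neither leaf is periodic. Then $\theta_*=1$ and $R=0$. The open set $\{(x,y):T^jW^s_D(x)\cap W^u_D(y)\ne\emptyset\}$ has measure at most $4D^2\lambda^{-j}$ and contains the graph of $T^j$. By the Borel--Cantelli lemma, the extremal index is $1$ for almost every $(x,y)$. By topological mixing and Baire's theorem, the leaves form a Liouville pair for a residual set of $(x,y)$, and then there is no extremal index. In particular the exceptional set in Theorem \ref{thm.toral}(1) is needed.
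\end{example}

\section{Scheme of proof}\label{sec.proofs}

Constants $C,c>0$ and $\gamma\in(0,1)$ may change from line to line. They may depend on the sets under consideration, but not on $\eps$ or $j$.

A \emph{piece} is a compact set $A\subset S_0$ contained in a $k$-dimensional $C^1$ submanifold which is flattened by a single chart and has tangent plane $\cT_x$ at each $x\in A$. By inner regularity, every Borel subset of $S$ is, up to a null set, a countable disjoint union of pieces. The notation $E\uparrow S$ means that $E$ runs through the finite partial unions of such a decomposition of $S$.

As usual in extreme value theory, we use a mixing condition and a short return condition. For $I\subset\Z$ put $f_I=\prod_{i\in I}f\circ T^i$.

\medskip\noindent\textbf{Condition (M).} For every $L$-Lipschitz $f:X\to[0,1]$ with $L\ge1$, and all $I,J\subset\{0,\dots,N\}$ with $\min J-\max I\ge\Delta\ge1$,
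\[
|\mu(f_If_J)-\mu(f_I)\mu(f_J)|\le CLN^d\gamma^\Delta .
\]

\noindent\textbf{Condition (S)} for an ordered pair of pieces $(A,B)$. For small $\eps$ and all $j\ge1$,
\[
\mu(A_\eps\cap T^{-j}B_\eps)\le C\eps^{d-k}(\gamma^j+\eps).
\]

We show that (M) always holds, and that (S) can fail only for passages from $S^s$ to $S^u$. Theorem \ref{thm.toral} comes from counting those passages.

\subsection{Checking condition (M)}
Shift time so that $\max I=0$.

\medskip\noindent\textbf{Case (A).} Code $T$ by a Markov partition. Up to a uniform error $CL\gamma^{\Delta}$, the product $f_I$ depends only on the symbols in places $\le\Delta/3$, and $f_J$ only on those in places $\ge2\Delta/3$. The measure $\mu$ is a Gibbs measure of a mixing subshift. So the covariance of two such functions with values in $[0,1]$ is exponentially small in the gap \cite[Chapters 1 and 4]{Bowen}.

\medskip\noindent\textbf{Case (B).} Regard $m\in\Z^d$ as a linear form. Katznelson's lemma \cite[Lemma 3]{Katz}, applied to the transpose of $T$, gives
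\begin{equation}\label{eq.katz}
\|m|_{E^s}\|\ge c|m|^{-d},\qquad\|m|_{E^u}\|\ge c|m|^{-d}\qquad(m\ne0).
\end{equation}
Let $E^{cu}$ be the invariant complement of $E^s$. Then $f_I$ is $CLN^d$-Lipschitz along $E^{cu}$, and $f_J$ is $CL\gamma^\Delta$-Lipschitz along $E^s$. Convolve them along these subspaces with rescaled Schwartz kernels of integral one, whose Fourier transforms are supported in balls of radii $\gamma^{-\Delta/(4d)}$ and $\gamma^{\Delta/2}$ respectively. The uniform errors are $O(LN^d\gamma^{\Delta/(4d)})$. A frequency $m$ common to the two smoothed functions satisfies $|m|\le C\gamma^{-\Delta/(4d)}$ and $\|m|_{E^s}\|\le\gamma^{\Delta/2}$. For large $\Delta$, \eqref{eq.katz} forces $m=0$, so the smoothed functions are uncorrelated.

\medskip\noindent\textbf{Case (C).} Condition (M), even without the factor $N^d$, is the bound on multiple correlations in \cite[Theorem 7.41]{CM}.

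\subsection{Tubes around rectifiable sets}

\begin{lemma}\label{lem.tube}
\textup{(a)} For compact $E\subset S$ we have $\mu(E_\eps)=(\beta\sigma(E)+o(1))\eps^{d-k}$, where $\beta$ is the volume of the unit ball of $\R^{d-k}$.

\textup{(b)} Let $A_1,\dots,A_m\subset S$ be compact and $j_1,\dots,j_m\in\Z$. As $\eps\to0$, the joint law of the events $T^{-j_i}(A_i)_\eps$ under $\mu(\,\cdot\mid S_\eps)$ converges to the joint law of the events $\{j_i\in\cC,\ T^{j_i}x\in A_i\}$ under $\bP$.
\end{lemma}

\begin{proof}
(a) In Euclidean space the Minkowski content of a compact rectifiable set equals its Hausdorff measure \cite[3.2.39]{Fed}. Apply this in charts that are nearly isometric and on which $h$ is nearly constant. For the upper bound, cover $E$ by finitely many small compact subsets with null overlaps. For the lower bound, use disjoint small compact subsets carrying nearly all of $\sigma(E)$.

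(b) By inclusion--exclusion it suffices to treat the intersection of the events, to which we add $(j_0,A_0)=(0,S)$. By (a) and monotone convergence we may replace each $A_i$, including $A_0$, by a finite disjoint union of pieces. By additivity we may then replace it by one piece.

Let $\psi(a,w)$, with $a\in\R^k$ and $w\in\R^{d-k}$, be a $C^1$ chart in which the submanifold containing $A_0$ is $\{w=0\}$. The points of $(A_0)_\eps$ have the form $x_\eps=\psi(a,\eps w)$ with $a$ and $w$ bounded. Put $x=\psi(a,0)$. If $T^{j_i}x\notin A_i$ for some $i$, then $x_\eps$ lies outside the intersection for small $\eps$. For almost every other $a$, each $T^{j_i}x$ is a density point of $A_i$ in its submanifold. Then
\[
\eps^{-1}\dist(T^{j_i}x_\eps,A_i)\longrightarrow|Q_{j_i}(x)v|,
\]
where $v$ is the normal component of $\partial_w\psi(a,0)w$. These limits differ from $1$ for almost every $w$. Since $h(x)|\det D\psi(a,0)|\,da\,dw=d\sigma(x)\,dv$, dominated convergence finishes the proof.
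\end{proof}

\subsection{Checking condition (S)}

\begin{proposition}\label{prop.short}
Condition \textup{(S)} holds if $B\cap S^u=\emptyset$ or $A\cap S^s=\emptyset$. It also holds for all pairs of pieces if $T$ is of type \textup{(B)}, $\sigma(S^u)>0$, and $S$ lies in a connected embedded analytic submanifold $\Sigma$ of dimension $k$.
\end{proposition}

\begin{proof}
Replacing $T$ by $T^{-1}$ exchanges the first two hypotheses. So for the first assertion we assume $B\cap S^u=\emptyset$.

\medskip\noindent\textbf{Cases (A) and (B).} Let $m^u$ be volume on unstable leaves. Near each point of $B$ there is a $C^1$ function which vanishes on $B$ and whose derivative does not vanish on $E^u$. This function is $O(\eps)$ on $B_\eps$. By compactness there is $\rho_0>0$ such that every unstable ball $D$ of radius $\rho\le\rho_0$ satisfies
\[
m^u(D\cap B_\eps)\le C(\eps/\rho)\,m^u(D).
\]
Choose $\gamma$ so that $T^{-j}$ contracts unstable distances by $C\gamma^j$, and put $\rho=\min(\rho_0,\eps\gamma^{-j})$. Let $W$ be a plaque of a foliation box, and let $W'\supset W$ be the plaque of a slightly larger box. Cover $T^j(W\cap S_\eps)$, with bounded multiplicity, by unstable balls $D_i$ of radius $\rho$ centered in that set. Then $T^{-j}D_i\subset W'\cap S_{C\eps}$. By bounded distortion of $T^{-j}$ on each $D_i$,
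\[
m^u(W\cap S_\eps\cap T^{-j}B_\eps)\le C\frac\eps\rho\sum_im^u(T^{-j}D_i)\le C(\gamma^j+\eps)\,m^u(W'\cap S_{C\eps}).
\]
The conditional densities of $\mu$ on plaques are bounded above and below. Integrating over the plaques of finitely many boxes and using Lemma \ref{lem.tube}(a) gives (S).

\medskip\noindent\textbf{Case (C).} At a regular point, every line other than $E^u$ has a backward image of negative slope \cite[Chapter 4]{CM}. After covering $B$ by finitely many compact subsets, we may therefore assume that $T^{-m}B_\eps\subset\Gamma_{C\eps}$ for a fixed $m$ and a compact $C^1$ curve $\Gamma$ of negative slope. Every unstable curve meets $\Gamma_{C\eps}$ in length $O(\eps)$.

We use the distortion bound and the growth lemma \cite[Lemma 5.27 and Theorem 5.52]{CM}. Let $W$ be a short unstable curve of bounded curvature inside one homogeneity strip. Then $T^jW$ splits into unstable curves $V$ on which $T^{-j}$ has uniformly bounded distortion. Moreover, for each $\delta>0$, the points of $W$ whose image is within $\delta$ of an endpoint of its curve $V$ have total length at most $C\delta(\gamma^j+|W|)$.

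Dividing by $\delta$ and letting $\delta\to0$ yields $\sum_V|T^{-j}V|/|V|\le C(\gamma^j+|W|)$. Hence
\[
|W\cap T^{-j}\Gamma_{C\eps}|\le C\eps(\gamma^j+|W|).
\]
The set $A_\eps$ stays away from $\partial X$ and is covered by $O(1/\eps)$ boxes of diameter $O(\eps)$. Foliate each box by the unstable curves $d\vartheta/dr=\mathcal K(r)$, where $\mathcal K$ is the curvature of the scatterer. By Fubini's theorem each box contributes at most $C\eps^2(\gamma^{j-m}+\eps)$ to $\mu(A_\eps\cap T^{-j}B_\eps)$ when $j\ge m$. For $j<m$ the bound in (S) is trivial.

\medskip\noindent\textbf{The analytic case.} By analyticity $E^u$ is tangent to $\Sigma$ everywhere. So for some $\delta>0$ the set $S'=S+\{w\in E^u:|w|\le\delta\}$ is a compact subset of $\Sigma$. Let $\psi$ be a smooth probability density on $E^u$ supported in $|w|\le\delta$. For $\rho\ge\eps$ choose $\I_{S_\rho}\le\chi\le\I_{S_{3\rho}}$ with $\|\chi\|_{C^{2d+1}}\le C\rho^{-2d-1}$. By translation invariance,
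\[
\mu(S_\eps\cap T^{-j}S_\eps)\le\int_{S'_\eps}\int_{E^u}\psi(w)\chi(T^j(x+w))\,dw\,d\mu(x).
\]
Expand $\chi$ in a Fourier series. By \eqref{eq.katz} and the decay of $\hat\psi$, the inner integral is at most
\[
\hat\chi(0)+C\gamma^j\sum_{m\ne0}|\hat\chi(m)||m|^d\le C\rho+C\gamma^j\rho^{-2d-1}.
\]
Take $\rho=\eps+\gamma^{j/(2d+2)}$ and use $\mu(S'_\eps)\le C\eps^{d-k}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main} and Corollary \ref{cor.billiard}}

\noindent\textbf{Blocks.}
We begin with the classical blocking argument. Let $E\subset S$ be compact, and put $\eps=\eps_n$, $V=E_\eps$ and $N_m=\sum_{j=0}^{m-1}\I_V\circ T^j$. For $0\le\xi<1$, with $0^0=1$, we claim that
\begin{equation}\label{eq.block}
\int\xi^{N_n}\,d\mu=\exp\Big(-\frac np\int(1-\xi^{N_p})\,d\mu\Big)+o(1).
\end{equation}
Take an $\eps^{-2}$-Lipschitz function $f:X\to[\xi,1]$ equal to $\xi$ on $V$ and to $1$ off $E_{\eps+\eps^2}$. By Lemma \ref{lem.tube}(a), $\|f-\xi^{\I_V}\|_1=o(1/n)$. Let $\Delta=\lceil|\log\eps|^2\rceil$. Keep $b=\lfloor n/(p+\Delta)\rfloor$ blocks of length $p$, separated by gaps of length $\Delta$. This discards $o(n)$ times, at a cost $o(n)\mu(V)=o(1)$.

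Replace $\xi^{\I_V}$ by $f$, apply (M) $b-1$ times, and replace $f$ by $\xi^{\I_V}$ again. The error is $o(1)+O(n^{d+1}\eps^{-2}\gamma^\Delta)=o(1)$, and the result is $(\int\xi^{N_p}d\mu)^b$. Since $\int(1-\xi^{N_p})\,d\mu=O(p/n)$ and $b\sim n/p$, \eqref{eq.block} follows.

With $E=S$ and $\xi=0$ we get $\mu(M_n\le u_n)=e^{-\theta(\eps_n)\tau}+o(1)$. Multiplying $\eps_n$ by $1+o(1)$ changes this probability by $o(1)$, by Lemma \ref{lem.tube}(a). Hence
\begin{equation}\label{eq.slow}
\theta(\eps)-\theta(\eps')\to0\qquad\text{as }\eps\to0,\ \eps'/\eps\to1 .
\end{equation}
So the extremal index exists exactly when $\theta(\eps)$ converges. We also record the telescoping identity
\begin{equation}\label{eq.tele}
\int(1-\xi^{N_p})\,d\mu=(1-\xi)\sum_{m=0}^{p-1}\int_V\xi^{N_m\circ T}\,d\mu
\end{equation}
and the elementary bound
\begin{equation}\label{eq.lip}
|\Psi(V)-\Psi(V')|\le\mu(V\triangle V').
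\end{equation}

\medskip\noindent\textbf{Clusters.}
Decompose $S$ into pieces of positive measure, each of which is contained in or disjoint from $S^s$, and likewise for $S^u$. By Proposition \ref{prop.short}, in situation (1) all pairs of pieces satisfy (S). In situation (2) all pairs do, except possibly those with $A\subset S^s$ and $B\subset S^u$. In both situations $(A,A)$ satisfies (S). Lemma \ref{lem.tube}(b) then gives
\[
\bP(x\in A,\ j\in\cC,\ T^jx\in A)\le C\gamma^{|j|}.
\]
So almost every cluster starting over $A$ returns over $A$ only finitely often.

The Jacobian of $T^j$ is the product of its tangential Jacobian and $|\det Q_j|$. Since $T$ preserves $\mu$, the maps $(x,v)\mapsto(T^jx,Q_j(x)v)$ preserve $d\sigma\,dv$. Thus passing to the next point of the cluster is an injective, partially defined map preserving $\bP$. Put $\cC^\pm=\{j\in\cC:\pm j>0\}$. This map sends the set $\{\#\cC^+=\infty\}$ into itself. By Poincar\'e recurrence and the previous paragraph, that set is null. The same holds for $\cC^-$, so $\cC$ is almost surely finite.

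It follows that averaging a function over the points of a cluster preserves its expectation. In particular
\begin{equation}\label{eq.transport}
(1-\xi)\,\bE\big[\xi^{\#\cC^+}\big]=\bE\Big[\frac{1-\xi^{\#\cC}}{\#\cC}\Big].
\end{equation}
Membership of $S^s$ or $S^u$ is constant along a cluster, so we also have
\begin{equation}\label{eq.ends}
\theta_*=\bP(\cC^+=\emptyset),\quad\theta^s=\bP(x\in S^s,\,\cC^+=\emptyset),\quad\theta^u=\bP(x\in S^u,\,\cC^-=\emptyset).
\end{equation}

\medskip\noindent\textbf{Part (1).}
Let $E$ be a finite union of the pieces, and fix $K$. By (S), we have $N_m\circ T=N_K\circ T$ on $V$ for all $K\le m<p$, outside a set of measure $C\eps^{d-k}(\gamma^K+p\eps)$. Insert this in \eqref{eq.tele}, apply Lemma \ref{lem.tube}(b), and let $K\to\infty$. Then \eqref{eq.block} gives
\[
\lim_{n\to\infty}\int\xi^{N_n}d\mu=\exp\Big(-\tau(1-\xi)\,\bE\big[\I_E(x)\,\xi^{\#\{j\in\cC^+:\,T^jx\in E\}}\big]\Big).
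\]
The counts for $E$ and for $S$ differ with probability at most $n\mu(S_\eps\setminus E_\eps)$, which tends to $\tau\sigma(S\setminus E)/\sigma(S)$. Let $E\uparrow S$ and use \eqref{eq.transport}. The generating function of the count for $S$ tends to
\[
\exp\Big(-\tau\sum_{m\ge1}\frac{\bP(\#\cC=m)}m(1-\xi^m)\Big),
\]
which is that of $\sum_mmP_m$.

\medskip\noindent\textbf{Part (2).}
Let $E$ again be a finite union of the pieces, and let $r$ be the first return time to $V=E_\eps$. By \eqref{eq.tele} with $\xi=0$,
\[
\mu(V\cap\{r>K\})-\mu(V\cap\{K<r\le p\})\le\Psi(V)\le\mu(V\cap\{r>K\})+K\mu(V)/p .
\]
By (S), apart from a set of measure $C\eps^{d-k}(\gamma^K+p\eps)$, the points of $V\cap\{K<r\le p\}$ start in $(E\cap S^s)_\eps$ and return in $(E\cap S^u)_\eps$. The measure of such points is at most $\mu((E\cap S^s)_\eps\cap\{r>K\})$. Since the first return map preserves $\mu$, it is also at most the measure of the points of $(E\cap S^u)_\eps$ that did not visit $V$ in the previous $K$ steps.

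Divide by $\mu(S_\eps)$ and let $\eps\to0$, $K\to\infty$ and $E\uparrow S$, in this order. By Lemma \ref{lem.tube}(b) and \eqref{eq.ends}, these two bounds tend to $\theta^s$ and $\theta^u$, and the term $\mu(V\cap\{r>K\})$ gives $\theta_*$. Together with \eqref{eq.lip} and $\theta^s+\theta^u\le\theta_*$, this proves (2).

\medskip\noindent\textbf{Part (3).}
In codimension one $|Q_j(x)|=1/J_j(x)$, so
\[
\cC(x,v)=\{j:T^jx\in S,\ J_j(x)>|v|\}.
\]
Clusters are finite, so for almost every $x$ the largest maximizer of $J_j(x)$ exists. It belongs to $\cC(x,v)$ for every $v$. Thus almost every cluster has exactly one point over $S^*$, and it has at most one point over any wandering set $W$. Averaging $\I_{S^*}$ and $\I_W$ over clusters proves (3). \qed

\begin{proof}[Proof of Corollary \ref{cor.billiard}]
All backward iterates of $T$ are smooth on a local unstable manifold. The forward singularities form countably many decreasing curves, each meeting the increasing curve $L$ in a discrete set. So almost every point of $L$ is regular and belongs to $S^u$, and parts (1) and (3) of the theorem apply.

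In the periodic case, $T^{-q}$ contracts a short unstable manifold of $\zeta$ into itself, with $\sigma$-Jacobian less than $1$. Comparing backward orbits shows that $L\cap T^{-j}L=\emptyset$ unless $q$ divides $j$. Hence $L^*=L\setminus\bigcup_{i\ge1}T^{-iq}L$ up to a null set. Since $L$ is an interval and $T^{-2q}$ preserves orientation, only $i=1,2$ are needed in this union.
\end{proof}

\subsection{Proof of Theorem \ref{thm.toral}}
Until the paragraph on two diffuse pieces, $S$ may be any rectifiable set in $\T^2$. Put $\eta=\eps/\kappa$, so that $z_j=\lambda^j\eta$. Recall that $\mu(S_\eps)\sim2\ell\eps$.

\medskip\noindent\textbf{The resonance function.}
Since $S^*$ is wandering, the sets $\{|u|<\eta:T^j(\zeta+uv^+)\in S^*\}$ are disjoint for different $j$. The same is true in the stable direction. Adding lengths gives
\[
\sum_j\frac{|S^*\cap W^u_{z_j}(T^j\zeta)|}{z_j}\le2,\qquad\sum_j\frac{|S^*\cap W^s_{z_j}(T^{-j}\zeta)|}{z_j}\le2 .
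\]
Leaves of distinct periodic points are disjoint, so the sum over $\zeta$ in \eqref{eq.R} converges uniformly. For fixed $\zeta$ the $j$th term is $O(\min(z_j,z_j^{-1}))$, and the sum over $j$ is continuous and periodic in $\log\eps$. Hence $R$ is almost periodic in $\log\eps$.

For $E\subset S^*$ define $R_E$ by replacing $S^*$ with $E$ in \eqref{eq.R}. The same two bounds give
\begin{equation}\label{eq.RE}
0\le R-R_E\le|S^*\setminus E|/\ell .
\end{equation}

\medskip\noindent\textbf{Reduction to a wandering set.}
Decompose $S^*$ into pieces of positive length, each contained in $S^s$, contained in $S^u$, or disjoint from both. From now on $A$ denotes a piece in $S^s$ and $B$ a piece in $S^u$. We may take
\[
A=\{x_0+sv^-+g(s)v^+:s\in K_A\},
\]
where $g$ is $C^1$ on an interval and $g'=0$ on the compact set $K_A$. We take $B$ of the analogous form.

Call $A$ \emph{flat} if it lies in a stable segment, and \emph{diffuse} if it meets every stable leaf in zero length. Use the same words for $B$ with unstable leaves. Only countably many leaves meet $S$ in positive length, so we may arrange that each $A$ and each $B$ is flat or diffuse.

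Let $E$ be a finite union of the pieces. For every $K$,
\[
0\le\Psi(S_\eps)-\Psi(E_\eps)\le\frac{2K}p\mu(E_\eps)+\mu\Big(S_\eps\setminus\bigcup_{|j|\le K}T^{-j}E_\eps\Big).
\]
Almost every cluster has a point over $S^*$. So Lemma \ref{lem.tube}(b) gives
\begin{equation}\label{eq.reduce}
\lim_{E\uparrow S^*}\ \limsup_{\eps\to0}\Big|\theta(\eps)-\frac{\Psi(E_\eps)}{2\ell\eps}\Big|=0 .
\end{equation}

\medskip\noindent\textbf{Counting crossings.}
Put $\hat A=A+(-\eta,\eta)v^+$ and $\hat B=B+(-\eta,\eta)v^-$. At a density point $x$ of $A$ we have $\dist(x+uv^+,A)\sim\kappa|u|$ as $u\to0$, so $\mu(\hat A\setminus A_\eps)=o(\eps)$. Also $\mu(\hat A)=2\eps|A|\sim\mu(A_\eps)$. Hence $\mu(\hat A\triangle A_\eps)=o(\eps)$, and the same holds for $B$.

Let $V$ be obtained from $E_\eps$ by replacing each $A_\eps$ with $\hat A$ and each $B_\eps$ with $\hat B$. Let $N$, $N^s$ and $N^u$ count the visits during $[0,p)$ to $V$, to $\bigcup\hat A$ and to $\bigcup\hat B$. Put $Z=\binom N2-N^sN^u$. Then
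\[
\big|\I_{\{N>0\}}-N+N^sN^u\big|\le12Z .
\]
Indeed, the left side vanishes when $Z=0$, and otherwise it is at most $N^2\le12Z$.

Since $E$ is compact and wandering, $V\cap T^{-j}V=\emptyset$ for each fixed $j\ge1$ and small $\eps$. So for any ordered pair of pieces satisfying (S), the measures of the returns at lags $1\le j\le p$ add up to $o(\eps)$. By Proposition \ref{prop.short} this covers all ordered pairs other than the pairs $(A,B)$. Hence $\int Z\,d\mu=o(p\eps)$, and
\[
\Psi(V)=\mu(V)-\sum_{A,B}\sum_{j=1}^p\Big(1-\frac jp\Big)\mu(\hat A\cap T^{-j}\hat B)+o(\eps).
\]

For $x\in A$ and $y\in B$ define
\begin{align*}
\nu_j(x,y)&=\#\{(u,s)\in(-\eta,\eta)^2:T^j(x+uv^+)=y+sv^-\}\\
&=\#\big(T^jW^s_{z_j}(x)\cap W^u_{z_j}(y)\big).
\end{align*}
For fixed $x$, change variables from $u$ to $y$. The Jacobian is $\lambda^j$, and $\kappa\lambda^{-j}=\eps/z_j$. Therefore
\[
\omega_j(A,B):=\frac{\mu(\hat A\cap T^{-j}\hat B)}\eps=\frac1{z_j}\int_A\int_B\nu_j(x,y)\,dy\,dx .
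\]
The number $\nu_j$ counts lattice points in a parallelogram with sides $2z_j$ along $v^+$ and $2\eta$ along $v^-$. Its image under $T^{-\lfloor j/2\rfloor}$ has diameter $O(\sqrt{z_j\eta})$. Thus
\begin{equation}\label{eq.large}
\nu_j\le C(1+z_j\eta),\qquad\omega_j(A,B)\le C(z_j^{-1}+\eta).
\end{equation}
In particular the lags $j>|\log\eps|^2$ contribute $o(\eps)$ to the formula for $\Psi(V)$. For the other lags the weight $1-j/p$ is $1-o(1)$, and the weighted sum is $O(\eps)$ because $\Psi(V)\ge0$. So we may drop the weights, and \eqref{eq.lip} gives
\begin{equation}\label{eq.Omega}
\frac{\Psi(E_\eps)}{2\ell\eps}=\frac{|E|}\ell-\frac1{2\ell}\sum_{A,B\subset E}\Omega_\eps(A,B)+o(1),\qquad\Omega_\eps(A,B)=\sum_{j=1}^p\omega_j(A,B).
\end{equation}

We need two more estimates. For $2^{-n-1}<\eta\le2^{-n}$, divide $A$ into \emph{strips} according to the dyadic interval of length $2^{-n}$ that contains $g(s)$. Let $a(x)$ be the length of the strip containing $x$. Define the strips of $B$ and their lengths $b(y)$ in the same way. A flat piece is a single strip. For a diffuse piece, the largest length of a strip tends to $0$ with $\eps$.

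First, every strip $A'$ satisfies
\begin{equation}\label{eq.small}
\omega_j(A',B)\le Cz_j .
\end{equation}
Indeed, $\hat A'$ lies in a band of width $O(\eta)$ made of stable segments of bounded length. The image of each segment under $T^j$ meets $\hat B$ in length $O(\eta)$. So the segment itself meets $T^{-j}\hat B$ in length $O(z_j)$.

Second, for fixed $D$ and small $\eps$,
\begin{equation}\label{eq.strips}
z_j\le D\ \Longrightarrow\ \nu_j(x,\cdot)\le C,\text{ with support in at most $C_D$ strips of $B$}.
\end{equation}
Indeed, only $O_D(1)$ lifts of $T^jx$ to the plane can contribute, and each determines the stable coordinate of $y$ to within $\eta$.

Reversing time exchanges the roles of $A$ and $B$ in both estimates. By \eqref{eq.large}, the terms with $z_j>D$ contribute $O(1/D)+o(1)$ to $\Omega_\eps(A,B)$. If $A$ or $B$ is flat, then by \eqref{eq.small} the terms with $z_j<1/D$ contribute $O(1/D)$. In that case it suffices to study, for each fixed $D$, the boundedly many terms with $1/D\le z_j\le D$.

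\medskip\noindent\textbf{Case of one flat and one diffuse piece.}
Say $B$ is diffuse. By \eqref{eq.strips} each of these terms is at most $C_D\max b$, which tends to $0$. So $\Omega_\eps(A,B)\to0$.

\medskip\noindent\textbf{Case of two flat pieces.}
Let $I$ and $J$ be compact segments of the two leaves, containing the $D$-neighborhoods of $A$ and $B$ in those leaves. A term with $z_j\le D$ vanishes unless $j$ belongs to
\[
\mathcal J=\{j>0:T^jI\cap J\ne\emptyset\}.
\]

(a) Suppose both leaves are periodic, with periodic points $\zeta\in I$ and $\zeta'\in J$. The segment $T^jI$ contains $T^j\zeta$ and its length tends to $0$. The orbit of $\zeta$ is finite, and $\zeta'$ is the only periodic point of $J$. So for large $j$ the set $T^jI\cap J$ is $\{\zeta'\}$ if $T^j\zeta=\zeta'$, and is empty otherwise. In the former case $\nu_j$ is the indicator of $W^s_{z_j}(\zeta)\times W^u_{z_j}(\zeta')$. Letting $D\to\infty$, we obtain
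\[
\Omega_\eps(A,B)=\sum_{j\in\Z:\,T^j\zeta=\zeta'}\frac{|A\cap W^s_{z_j}(\zeta)|\,|B\cap W^u_{z_j}(\zeta')|}{z_j}+o(1).
\]
These \emph{periodic pairs} therefore contribute $2\ell R_E(\eps)+o(1)$ to $\sum_{A,B}\Omega_\eps(A,B)$.

(b) Suppose the leaves are not both periodic. If they do not form a Liouville pair, then $\mathcal J$ is finite for every $D$, and $\Omega_\eps(A,B)\to0$.

Suppose they form a Liouville pair. We claim that the gaps of $\mathcal J$ tend to infinity. Otherwise there is $q\ge1$ with $j,j+q\in\mathcal J$ for infinitely many $j$. Since $|T^jI|\to0$, this gives $T^qJ\cap J\ne\emptyset$. Since $|T^{-j}J|\to0$, it also gives $T^{-q}I\cap I\ne\emptyset$. Both leaves are then $T^q$-invariant, and hence periodic by the contraction principle. This contradiction proves the claim.

Each $j$ satisfies $1/D\le z_j\le D$ only for $\log(1/\eps)$ in an interval of length $2\log D$. By the claim, $\Omega_\eps(A,B)\to0$ \emph{in logarithmic mean}, that is, in the sense of the average in \eqref{eq.mean}.

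However, $\Omega_\eps(A,B)$ does not tend to $0$. Choose segments $I\supset A$ and $J\supset B$ for which $\mathcal J$ is infinite, and let $D_0$ exceed their lengths. For $j\in\mathcal J$ choose $\eps$ with $z_j=D_0$. Then $\nu_j\ge1$ on $A\times B$, so
\begin{equation}\label{eq.liouville}
\limsup_{\eps\to0}\Omega_\eps(A,B)\ge|A||B|/D_0>0 .
\end{equation}

Put $Y(\eps)=\theta_*-R(\eps)-\theta(\eps)$, and let $\sum'$ run over the pairs in $E$ that are not periodic. Combining $\theta_*=|S^*|/\ell$ with \eqref{eq.RE}, \eqref{eq.reduce}, \eqref{eq.Omega} and (a), we find for every rectifiable $S$ that
\begin{equation}\label{eq.key}
\lim_{E\uparrow S^*}\ \limsup_{\eps\to0}\Big|Y(\eps)-\frac1{2\ell}\sideset{}{'}\sum_{A,B}\Omega_\eps(A,B)\Big|=0 .
\end{equation}

\medskip\noindent\textbf{Case of two diffuse pieces.}
This case does not occur if $S$ is tame, so we may assume that the graphs are $C^\infty$. We show that $\Omega_\eps(A,B)\to0$ in logarithmic mean.

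The isolated zeros of $g'$ are countable, so the pieces may be chosen to avoid them. Then all derivatives of $g$ vanish on $K_A$, and for each $m$ we have $|g(s)-g(s')|\le C_m|s-s'|^m$ on $K_A$. So $A$ has $O(2^{n/m})$ nonempty strips at level $n$. The points with $a(x)<2^{-2n/m}$ thus have total length $O(2^{-n/m})$.

Write $t=\log(1/\eta)$ and $\alpha_x(t)=\log(1/a(x))$. This function is nondecreasing in $t$. By diffuseness and the Borel--Cantelli lemma,
\begin{equation}\label{eq.alpha}
\alpha_x(t)\to\infty,\qquad\alpha_x(t)=o(t)\qquad\text{for almost every }x\in A.
\end{equation}

Discard the terms with $z_j>D$, at a cost $O(1/D)+o(1)$. By time reversal it suffices to treat the part of the integrals where $b(y)\le a(x)$. By \eqref{eq.small} and \eqref{eq.strips}, a strip of length $a$ contributes at most $C_D\min(z_j,a^2/z_j)$ to this part of $\omega_j$. Fix $H>1$. Summing over the $j$ with $z_j/a\notin[1/H,H]$, and then over strips, gives at most $C_D/H$.

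For the remaining $j$, by \eqref{eq.strips}, the total integrand at $x$ is bounded by a constant depending on $D$ and $H$. It vanishes unless some $j$ satisfies
\begin{equation}\label{eq.active}
|j\log\lambda-t+\alpha_x(t)|\le\log H,\qquad\dist(T^jx,B)\le2He^{-\alpha_x(t)} .
\end{equation}
Fix $x$ satisfying \eqref{eq.alpha}. We claim that the set of such $t$ has density zero.

Divide the $t$-axis into intervals of length $G$. By \eqref{eq.alpha}, $\alpha_x$ increases by at most $1$ on all of them outside a family of density zero. On such an interval, the integers $j$ occurring in \eqref{eq.active} differ by at most $(G+1+2\log H)/\log\lambda$. Since $B$ is compact and wandering, $\dist(T^qB,B)>0$ for each $q\ge1$. The second inequality in \eqref{eq.active} therefore allows at most one $j$ once the interval is far enough out. By the first inequality, this $j$ accounts for a set of $t$ of length at most $1+2\log H$. So the upper density is at most $(1+2\log H)/G$, and $G$ is arbitrary. This proves the claim.

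By Fubini's theorem and dominated convergence, the remaining terms have logarithmic mean zero. Let $H\to\infty$ and then $D\to\infty$.

\medskip\noindent\textbf{Conclusion.}
Under the hypotheses of the theorem, every term of $\sum'$ in \eqref{eq.key} tends to zero in logarithmic mean. This proves \eqref{eq.mean}. By \eqref{eq.slow} and the uniform continuity of $R$ in $\log\eps$, it follows that
\[
\sum_{n\le N}\frac1n\Big|Y\Big(\frac{e^{-y}}{2\ell n}\Big)\Big|=o(\log N),
\]
where finitely many initial terms are ignored. With Theorem \ref{thm.main} this gives the rest of (1).

If $\theta(\eps)\to\theta$, then the almost periodic function $|\theta-\theta_*+R|$ has mean zero, so it vanishes. This is (2).

Now let $S$ be tame. If it carries no Liouville pair, then every term of $\sum'$ tends to zero, so $Y\to0$. Suppose it carries one. Almost every point of $S$ has an iterate in $S^*$, so some iterate of each of the two leaves contains a flat piece of $S^*$. These iterates again form a Liouville pair. All terms in \eqref{eq.key} are nonnegative, so \eqref{eq.liouville} gives $\limsup Y>0$. Together with (2), this proves (3). \qed

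\subsection{Proof of Proposition \ref{prop.sharp}}
We take for $S$ the union of the projections to $\T^2$ of two arcs
\[
x(t)=tv^-+g(t)v^+,\qquad y(t)=tv^++\tilde g(t)v^-,\qquad0\le t\le1 .
\]
The functions $g,\tilde g$ will be limits of smooth functions $g_i,\tilde g_i$ whose derivatives vanish on a finite union $K_i$ of closed intervals. Start with $g_0=\tilde g_0=0$ and $K_0=[0,1]$.

Given stage $i$, let $j$ be large and even, and put $\rho=\lambda^{-j/r}$. For each component $I$ of $K_i$ there are numbers $\alpha_I,\beta_I$, within $C\lambda^{-j/2}$ of the values of $g_i,\tilde g_i$ on $I$, such that
\[
T^j(\alpha_Iv^+)=\beta_Iv^-\quad\text{in }\T^2 .
\]
To see this, apply $T^{-j/2}$ and use that any stable and unstable segments of a sufficiently large fixed length intersect.

Using bump functions independent of $j$, change the values of $g_i,\tilde g_i$ on $I$ to $\alpha_I,\beta_I$, keeping the derivatives zero on $K_i$. Then add $\lambda^{-j}\rho\,\psi(t/\rho)$ to both functions. Here $\psi$ is smooth, $\psi(t+1)=\psi(t)+1$, and $\psi=0$ on $[0,1-4^{-i-1}]$. This defines $g_{i+1}$ and $\tilde g_{i+1}$. Put
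\[
K_{i+1}=K_i\cap\rho\big(\Z+[0,1-4^{-i-1}]\big).
\]

The changes tend to zero in $C^r$ as $j\to\infty$, since $\lambda^{-j}\rho^{1-r}=\rho$. Choose $j=j_i$, and so $\rho=\rho_i$, with $j_i$ growing so fast that:
\begin{itemize}
\item $g_i\to g$ and $\tilde g_i\to\tilde g$ in $C^r$;
\item $|g-g_{i+1}|$ and $|\tilde g-\tilde g_{i+1}|$ are at most $\lambda^{-j_i}\rho_i/4$;
\item $\sqrt{\rho_i}$ is smaller than every gap of $K_i$.
\end{itemize}
The set $K=\bigcap K_i$ has length at least $2/3$, and $g'=\tilde g'=0$ on $K$. A level set of $g$ or $\tilde g$ meets $K\cap I$ in length at most $\rho_i$, and $K_i$ has at most $1+\rho_i^{-1/2}$ components $I$. So the level sets meet $K$ in zero length.

If $t,t'\in K$ and $|t-t'|\le\sqrt{\rho_i}$, then $t$ and $t'$ lie in the same component $I$. There
\[
g(t)=\alpha_I+\lambda^{-j_i}(t+O(\rho_i)),\qquad\tilde g(t')=\beta_I+\lambda^{-j_i}(t'+O(\rho_i)).
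\]
Consequently, with constants independent of $i$,
\begin{equation}\label{eq.match}
T^{j_i}x(t)-y(t')=(t-t'+O(\rho_i))\,v^++\lambda^{-j_i}(t-t'+O(\rho_i))\,v^- .
\end{equation}

Almost every point of $S$ has an iterate in $S^*$. So there are integers $a,b$ and a compact set $K'\subset K$ of positive length such that $A=T^ax(K')$ and $B=T^by(K')$ are diffuse pieces of $S^*$. Include them in the decomposition used in \eqref{eq.key}.

Let $j=j_i+b-a$, let $C_0$ be a large constant, and suppose that $C_0\rho_i\le z_j\le\sqrt{\rho_i}$. By \eqref{eq.match}, $\nu_j(T^ax(t),T^by(t'))\ge1$ whenever $t,t'\in K'$ and $|t-t'|\le z_j/C_0$. By the Cauchy--Schwarz inequality, such pairs $(t,t')$ have measure at least $cz_j$. Hence $\Omega_\eps(A,B)\ge c$, with $c>0$ independent of $i$.

By \eqref{eq.key}, $Y$ is bounded below by a positive constant at these scales for all large $i$. They correspond to $\log(1/\eps)$ in intervals with endpoints $(1+\frac1{2r})j_i\log\lambda+O(1)$ and $(1+\frac1r)j_i\log\lambda+O(1)$. These intervals have positive upper density, so \eqref{eq.mean} fails. \qed

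\section{Discussion: nonlinear resonances and singular measures}\label{sec.discussion}

For nonlinear maps and billiards with both $\sigma(S^s)>0$ and $\sigma(S^u)>0$, and for such sets in higher dimensional hyperbolic systems, we have proved only the bounds of Theorem \ref{thm.main}(2). We have not computed an analogue of $R$ there. On $\T^2$, for a $C^\infty$ curve which is not tame, Theorem \ref{thm.toral} determines the only possible value of the extremal index. The question of its existence is then reduced, by \eqref{eq.key}, to the constancy of $R$ and the decay of the crossing sums $\Omega_\eps$ for the pairs that are not periodic.

All our measures have continuous densities, and Lemma \ref{lem.tube} depends on this. The problem raised in \cite[Section 4]{CHN} for singular SRB measures, where even the asymptotics of $\mu(S_\eps)$ are delicate, is not addressed here.

\end{document}
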